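\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\vv}{\vspace{0.3cm}}

\begin{document}
\title{Nodal Sextic Surfaces in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nodal sextic is a surface of degree six in $\PP^3$ whose only
singularities are ordinary double points. We show that over every
algebraically closed field of odd characteristic the maximal number of
nodes of such a surface is $65$. The bound remains true if arbitrary
rational double points are admitted. This extends the theorem of Jaffe and
Ruberman from the complex numbers to every characteristic other than two.
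\end{abstract}

\tableofcontents

\section{Introduction}

A nodal sextic surface in complex projective space has at most $65$ nodes.
This is a theorem of Jaffe and Ruberman [JR], and the icosahedral sextic of
Barth [Ba1] attains the bound. The proof was later shortened by Wahl [W],
Catanese and Tonoli [CT], and Pignatelli and Tonoli [PT]. For complex quintics
the maximum is $31$, by Togliatti [T] and Beauville [Be].

These results pass formally to all but finitely many characteristics $p$, but
they do not identify the exceptional primes. Additional nodes can appear at
small primes: the $99$-nodal septic of Labs [L] acquires a hundredth node in
characteristic five. Moreover, the general bounds of Miyaoka [M] and
Varchenko [V] are theorems in characteristic zero. We show that for sextics no
odd prime is exceptional.

\vv
{\bf Theorem.} {\em Let $k$ be an algebraically closed field of
characteristic different from two. A sextic surface in $\PP^3_k$ with only
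rational double points has at most $65$ singular points. For every such $k$
there is a sextic with $65$ nodes and no other singularities.}

\vv
Along the way we obtain Beauville's bound $31$ for quintics under the same
hypotheses. Characteristic two and non-rational singularities are not treated.

The plan of the proof goes back to Nikulin [N] and Beauville [Be]; Barth [Ba2]
used it for cusps. Poincar\'e duality forces many sets of nodes to be even.
These sets form a binary code, whose weights are restricted by geometry. The
last step is the following statement, which is purely combinatorial. It is
due to Jaffe and Ruberman [JR, Theorem 8.1]. A short proof without computer,
built on [W], is in [PT, Theorem A].

\vv
$(*)$ {\em A linear subspace of $\FF_2^{66}$ whose nonzero vectors have
weights in $\{24,32,40,56\}$ has dimension at most $12$.}

\vv
The task is therefore to control the weights without Hodge theory or vanishing
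theorems. The difficult weights are $48$ and $64$, which over $\CC$ were
excluded in [JR] and [CT]. For a sextic with $66$ singular points we exclude
$64$ by comparing the Euler number of a double cover with the polar curves. We
exclude $48$ by studying three quartics with $64$ common zeros. The last
section checks that Barth's sextic has exactly $65$ nodes modulo every odd
prime.

\vv
Convention: The base field $k$ is algebraically closed of characteristic
$\neq 2$. Cohomology with coefficients in $\FF_2$ or in the $2$-adic integers
$\ZZ_2$ is \'etale cohomology, with Tate twists omitted. Betti numbers $b_i$
and Euler numbers $e$ refer to it.

\section{Even sets and their double covers}

Let $X=\{f=0\}\subset\PP^3$ be a surface of degree $d=5$ or $6$ with only
rational double points. Let $S\to X$ be its minimal resolution and $H$ the
pull-back of a plane section. Then $K_S=(d-4)H$ and $H^1(\OO_S)=0$, so
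$b_1(S)=0$. The sections of $jH$ are the forms of degree $j$ modulo $f$. By
Noether's formula,
$$\chi(\OO_S)=5,\; e(S)=55\quad (d=5),\qquad
\chi(\OO_S)=11,\; e(S)=108\quad (d=6).$$

Fix $n$ singular points $P_1,\dots,P_n$ and one exceptional curve $E_i$ over
each $P_i$. We identify subsets $a\subset\{1,\dots,n\}$ with vectors in
$\FF_2^n$ and with sets of singular points. We write $|a|$ for the weight and
put $E_a=\sum_{i\in a}E_i$. The set $a$ is {\em even} if $E_a\sim 2L$ for some
divisor $L$. If $P_i$ is not a node, some exceptional curve meets $E_i$
transversally in one point and misses the other $E_j$. So even sets consist of
nodes.

The first lemma is the classical argument with polars.

\vv
{\bf Lemma 1.} {\em If $a$ is a set of nodes, then $(d-1)H-E_a$ is nef. In
particular, for $d=6$ a nonzero form of degree $j<6$ vanishes in at most
$15j$ nodes.}

Proof. The common zeros on $X$ of the partial derivatives of $f$ are the
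singular points. So these derivatives give sections of $(d-1)H-E_a$ without
common zeros outside the exceptional curves. On an exceptional curve this
divisor has degree $2$ or $0$. Hence it is nef. If $d=6$ and $jH-E_a$ is
effective, then
$$0\leq (jH-E_a).(5H-E_a)=30j-2|a|.$$
\qed

\vv
Over $\CC$ the next lemma is well known, see [Be], [C], [E].

\vv
{\bf Lemma 2.} {\em Let $E_a\sim 2L$ with $L\not\sim 0$, where $a$ may be
empty. Put $w=|a|$.

(i) $h^i(jH-L)=h^{2-i}((d-4-j)H-L)$ and $\chi(jH-L)=\chi(jH)-w/4$.

(ii) $h^0(-L)=0$ and $h^0(H-L)\leq 1$.

(iii) If $d=5$, then $w\geq 16$.

(iv) If $d=6$, then $w\geq 24$ and $8$ divides $w$. If $w=24$, then
$h^0(H-L)=1$.}

Proof. Let $\epsilon$ be a section of $2L$ with divisor $E_a$.

(i) We have $L.E_i=-1$ for $i\in a$. So multiplication by $\epsilon$ gives an
exact sequence
$$0\to\OO_S(jH-L)\to\OO_S(jH+L)\to\bigoplus_{i\in a}\OO_{E_i}(-1)\to 0,$$
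and it is an isomorphism on all cohomology groups. The first formula now
follows from Serre duality. The second is Riemann--Roch, since $L.H=0$ and
$L^2=-w/2$.

(ii) For $D\in|-L|$ the effective divisor $2D+E_a$ would be linearly
equivalent to zero. This forces $D=0$ and $L\sim 0$, which is excluded.

Suppose that $s,t$ are independent sections of $H-L$. Then
$\epsilon s^2,\epsilon st,\epsilon t^2$ are given by quadratic forms $A,B,C$.
The relation $AC=B^2$ holds on $X$, hence on $\PP^3$, because $d>4$. Let
$G=\gcd(A,C)$. The forms $A/G$ and $C/G$ are coprime and their product is a
square, so both are squares. They are not constant, as $A$ and $C$ are not
proportional. Hence $A=\alpha^2$ for a linear form $\alpha$. From
$2\dv(s)+E_a=2\dv(\alpha)$ we get $a=\emptyset$ and $L\sim 0$, a
contradiction.

(iii) By (i) and (ii),
$5-w/4=\chi(-L)\leq h^0(-L)+h^0(H-L)\leq 1$.

(iv) Here $\chi(H)=8$, so
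$$8-w/4=2h^0(H-L)-h^1(H-L).$$
The pairing $(\xi,\eta)\mapsto\epsilon\cdot(\xi\cup\eta)\in H^2(K_S)$ on
$H^1(H-L)$ is skew-symmetric, and by the proof of (i) it is nondegenerate. As
the characteristic is not two, $h^1(H-L)$ is even. Together with (ii) this
gives all three assertions. \qed

\vv
Taking $a=\emptyset$, we see that $\Pic(S)$ has no $2$-torsion. So
$H^1(S,\FF_2)=0$, and each even set $a$ determines a unique class $L_a$ with
$2L_a\sim E_a$. The Kummer sequence embeds $\Pic(S)/2$ in $H^2(S,\FF_2)$.
Therefore the even sets form the linear subspace
$$V=\ker\left(\FF_2^n\to H^2(S,\FF_2),\; a\mapsto [E_a]\right),$$
the {\em code} of the $n$ points. Its vectors are called {\em words}. For
$a\in V$ let $V_a\subset V$ be the subspace of words contained in $a$.

The last inequality of the following lemma is the key observation of [Be].

\vv
{\bf Lemma 3.} {\em Let $a\in V$ have weight $w>0$, and let $Y\to S$ be the
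double cover branched along $E_a$. Then $q=\dim\Pic^0(Y)$ satisfies}
$$4q\geq n+w-e(S),\qquad q\leq h^1(-L_a),\qquad 2q\leq\dim V_a-1.$$

Proof. The surface $Y$ is smooth and connected, with $b_1(Y)=2q$. We have
$\chi(\OO_Y)=2\chi(\OO_S)-w/4$ and $K_Y^2=2K_S^2-w$, hence
$e(Y)=2e(S)-2w$. Each of the $n-w$ curves $E_i$ with $i\notin a$ splits in $Y$
into two disjoint $(-2)$-curves. The differences of these pairs have square
$-4$. They are orthogonal to each other and to the classes coming from $S$. So
$b_2(Y)\geq e(S)-2+n-w$, and
$$4q=2+b_2(Y)-e(Y)\geq n+w-e(S).$$

The tangent space to the Picard scheme is $H^1(\OO_Y)=H^1(-L_a)$. This gives
the second inequality, whether or not that scheme is reduced.

Let $U=S\setminus E_a$, and let $U'\subset Y$ be its preimage. The Gysin
sequence gives $H^1(U,\FF_2)\simeq V_a$. It also gives $H^1(U,\ZZ_2)=0$,
because the classes $[E_i]$ are independent over $\ZZ_2$. Thus the
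$2q$-dimensional subspace
$$H^1(Y,\ZZ_2)/2\subset H^1(Y,\FF_2)\subset H^1(U',\FF_2)$$
is killed by the trace map to $H^1(U,\FF_2)$. For a connected \'etale double
cover, the kernel of the trace is the image of $H^1(U,\FF_2)$, and this image
has dimension $\dim V_a-1$. \qed

\section{The lattice spanned by the exceptional curves}

The lower bound for the dimension of the code is the same as over $\CC$ [Be].

\vv
{\bf Lemma 4.} {\em We have $\dim V\geq n-26$ for $d=5$, and
$\dim V\geq n-53$ for $d=6$.}

Proof. The group $H^1(S,\FF_2)$ vanishes, and by duality so does
$H^3(S,\FF_2)$. Hence $H^2(S,\FF_2)$ has dimension $e(S)-2$, which is $53$ or
$106$. The cup product on this space is nondegenerate. All numbers $E_i.E_j$
are even, so the classes $[E_i]$ span a totally isotropic subspace. Its
dimension is at most $26$ or $53$, respectively. \qed

\vv
This already settles the case of quintics.

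\vv
{\bf Corollary.} {\em A quintic surface with only rational double points has
at most $31$ singular points.}

Proof. Otherwise take $n=32$, so that $m=\dim V\geq 6$. For each nonzero word
$b$ put $x_b=|b|-16$. By lemma 2 we have $x_b\geq 0$. Each index lies in at
most half of the words, so
$$\sum_{b\neq 0}x_b\leq 32\cdot 2^{m-1}-16(2^m-1)=16.$$
On the other hand,
$$\sum_{b\in V}(32-2|b|)^2=\sum_{i,j}\sum_{b\in V}(-1)^{b_i+b_j}
\geq 32\cdot 2^m,$$
because every inner sum on the right is $0$ or $2^m$, and is $2^m$ for $i=j$.
This means $\sum_{b\neq0}x_b^2\geq 2^{m+3}-256$. The two inequalities force
$m=6$ and $x_a=16$ for one word $a$. For this word of weight $32$, lemma 3
gives $4q\geq 9$. So $q\geq 3$ and $\dim V_a\geq 7$, a contradiction. \qed

\section{The code of 66 singular points}

Assume now that $X$ is a sextic with at least $66$ singular points, and take
$n=66$. By lemma 4 the code $V$ has dimension at least $13$. By lemma 2 its
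nonzero weights are among
$$24,\;32,\;40,\;48,\;56,\;64.$$
To contradict $(*)$ it suffices to exclude $64$ and $48$.

\vv
{\em Claim 1. There is no word of weight $64$.}

Proof. For such a word $a$, lemma 3 gives $4q\geq 66+64-108=22$, hence
$h^1(-L_a)\geq 6$. By lemma 2 we have $\chi(-L_a)=-5$ and
$$h^0(2H-L_a)=h^2(-L_a)=h^1(-L_a)-5\geq 1.$$
But $(2H-L_a).(5H-E_a)=60-64<0$, contrary to lemma 1. \qed

\vv
For the rest of this section suppose that $a$ is a word of weight $48$. For
every word $b$ the number
$$|b\setminus a|=\tfrac12\left(|b|+|a+b|-|a|\right)$$
is divisible by $4$. So the projection of $V$ to the $18$ coordinates outside
$a$ is self-orthogonal, and has dimension at most $9$. Its kernel $V_a$
therefore has dimension at least $4$.

Let $b\in V_a$ be different from $0$ and $a$. Then $a$ is the disjoint union of
the words $b$ and $a+b$, so both have weight $24$. By lemma 2 there is a
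divisor $D_b\in|H-L_b|$. Let $Q_b$ be a quadratic form which cuts out on $S$
the divisor
$$\dv(Q_b)=2D_b+E_b.$$
The word $b$ is the set of those $i$ for which $Q_b$ has odd order along $E_i$.
So no $Q_b$ is a square, and different words give forms which are not
proportional.

The space $V_a$ contains at least seven such pairs $\{b,a+b\}$. Up to order and
scalars, a quartic form is a product of two quadratic forms in at most three
ways. We can therefore choose two pairs $\{b,a+b\}$ and $\{c,a+c\}$ such that
$$A=Q_bQ_{a+b}\qquad\mbox{and}\qquad C=Q_cQ_{a+c}$$
are not proportional. Put $M=2H-L_a$. Since $\Pic(S)$ has no $2$-torsion, there
are sections $s,t$ of $M$ with
$$\dv(s)=D_b+D_{a+b},\qquad \dv(t)=D_c+D_{a+c}.$$
Let $\epsilon$ be a section of $2L_a$ with divisor $E_a$. After scaling we have
$A=\epsilon s^2$ and $C=\epsilon t^2$ on $S$. Let $B$ be the quartic form which
restricts to $\epsilon st$. The forms $A,B,C$ vanish in the $48$ nodes of $a$,
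and
\begin{equation}\label{rel}
AC-B^2=fR
\end{equation}
for some quadratic form $R$.

\vv
{\em Claim 2. The form $R$ is not zero, and $A$ and $C$ are coprime.}

Proof. Let $G=\gcd(A,C)$. Its degree $j$ is at most $3$.

If $R=0$, then $A/G$ is a square, so $j\leq 2$. Like $A$, the form $G$ then has
odd order along $E_i$ for all $i\in a$. So it vanishes in $48$ nodes, contrary
to lemma 1. Hence $R\neq 0$.

Suppose that $j>0$, and write $A=GA'$, $C=GC'$. On $X$ we have $(B/G)^2=A'C'$.
Since $X$ is normal, $B/G$ is a regular section of $\OO_X(4-j)$. It is given by
a form $B'$, and $B=GB'$ holds on $\PP^3$ for reasons of degree. Now $G^2$
divides $fR$, and $f$ is irreducible. So $j=1$ and $R=\lambda G^2$ with a
constant $\lambda\neq 0$, and
$$A'C'-B'^2=\lambda f.$$
Every common zero of the cubics $A',B',C'$ is a singular point of $X$. So there
are finitely many, and by B\'ezout at most $27$. The other nodes of $a$ lie in
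the plane $G=0$, which by lemma 1 contains at most $15$ nodes. This is
impossible, as $27+15<48$. \qed

\vv
{\em Claim 3. The sections $s$ and $t$ have no common zero on $S$.}

Proof. Let $u\in\{b,a+b\}$ and $v\in\{c,a+c\}$. The word $u+v\in V_a$ is
different from $0$ and $a$, and $E_u+E_v+E_{u+v}=2E_{u\cup v}$. So the divisor
$$D_u+D_v+D_{u+v}+E_{u\cup v}$$
belongs to $|3H|$. For a suitably scaled cubic form $T$ cutting it out, there
is a constant $\mu$ with
$$Q_uQ_vQ_{u+v}-T^2=\mu f.$$
The forms $Q_u$ and $Q_v$ are square-free, and by claim 2 they are coprime. If
$\mu$ were zero, $Q_uQ_v$ would divide $Q_{u+v}$. So $\mu\neq 0$. At a point of
$X$ with $Q_u=Q_v=0$ the cubic $T$ vanishes too, and the equation shows that
this point is singular. Therefore all common components of $\dv(s)$ and
$\dv(t)$ are exceptional curves.

Write $\dv(s)=\Gamma+Z$ and $\dv(t)=\Gamma'+Z'$, where $Z$ and $Z'$ collect the
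exceptional components. The class $M$ has degree $1$ on $E_i$ for $i\in a$, and
degree $0$ on all other exceptional curves. Moreover $M^2=24-48/2=0$. In
$$0=M^2=\Gamma.\Gamma'+\Gamma.Z'+Z.M$$
all three terms are nonnegative, so all three vanish. Hence $\Gamma$ is
disjoint from $\dv(t)$, and $Z$ contains no $E_i$ with $i\in a$.

A common zero of $s$ and $t$ must then lie on $Z$, over a singular point $P$
not in $a$. The fibre over $P$ is connected and $M$ has degree zero on each of
its components, so $t$ vanishes on the whole fibre. The part $Z_P\neq 0$ of $Z$
over $P$ satisfies $\Gamma.Z_P=-Z_P^2>0$. So $\Gamma$ meets this fibre, and
hence meets $\dv(t)$, a contradiction. \qed

\vv
{\em Claim 4. The scheme $W=\{A=B=C=0\}\subset\PP^3$ is the disjoint union of
the $48$ reduced points $P_i$, $i\in a$, and a scheme $W'$ of length $16$ which
does not meet $X$.}

Proof. By claim 3, the points of $W$ on $X$ are just the $48$ nodes of $a$. Let
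$i\in a$. On $E_i$ the sections $s,t$ form a basis of $H^0(\OO_{E_i}(1))$. So
$\epsilon s^2,\epsilon st,\epsilon t^2$ induce a basis of
$H^0(\OO_{E_i}(-E_i))$. As $P_i$ is a node, this is the cotangent space of
$\PP^3$ at $P_i$. Thus $A,B,C$ generate the maximal ideal, and $P_i$ is an
isolated reduced point of $W$.

A curve in $W$ would have to meet $X$, so there is none. Hence $W$ is a
complete intersection of length $64$. \qed

\vv
We can now derive the contradiction. By (\ref{rel}), the form $fR$ and its
partial derivatives lie in the ideal $(A,B,C)$. On $W'$ the form $f$ is
invertible. So $R$ and its partial derivatives vanish on the scheme $W'$. These
derivatives are linear forms. Since the characteristic is not two, they span a
space whose dimension is the rank of $R$.

If this rank is at least two, $W'$ is a subscheme of a line. One of the
quartics $A,B,C$ does not vanish identically on that line, so $W'$ has length
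at most $4$.

Otherwise $R=\ell^2$ for a linear form $\ell\neq 0$, and $W'$ is a subscheme of
the plane $\Pi=\{\ell=0\}$. On $\Pi$ we have $AC=B^2$. A common prime factor of
$A|_\Pi$ and $C|_\Pi$ would divide $B|_\Pi$ and give a curve in $W$. Therefore
$$A|_\Pi=\alpha^2,\qquad B|_\Pi=\alpha\beta,\qquad C|_\Pi=\beta^2$$
for two coprime quadratic forms $\alpha,\beta$. So $W\cap\Pi$ is defined by the
ideal $(\alpha,\beta)^2$, and has length $3\cdot 4=12$.

In both cases $W'$ has length less than $16$, contrary to claim 4. So there is
no word of weight $48$. Together with claim 1 and $(*)$ this gives
$\dim V\leq 12$, whereas $\dim V\geq 13$. The upper bound of the theorem is
proved.

\section{Barth's sextic in odd characteristic}

Choose $\tau\in k$ with $\tau^2=\tau+1$. Then $\tau\neq 0$ and
$$\tau^3=2\tau+1,\qquad \tau^6-1=4\tau^3,\qquad \tau^2+\tau^{-2}=3.$$
In coordinates $(y_0:y_1:y_2:y_3)$ put
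$$u_0=\tau y_0,\quad u_1=\tau^2y_1-y_2,\quad u_2=\tau^2y_2-y_3,\quad
u_3=\tau^2y_3-y_1.$$
These linear forms are independent, their determinant being $4\tau^4$. Let
\begin{eqnarray*}
g&=&4u_1u_2u_3-u_0(u_1+u_2+u_3-u_0)^2\\
 &=&4u_1u_2u_3-\tau^3y_0(y_1+y_2+y_3-y_0)^2.
\end{eqnarray*}
The sextic of [Ba1] is the surface $X$ with equation
$f=g(x_0^2,x_1^2,x_2^2,x_3^2)=0$. It is invariant under the cyclic permutations
of the indices $1,2,3$.

\vv
{\bf Lemma 5.} {\em In every characteristic $\neq 2$, the surface $X$ has $65$
nodes and no other singularities.}

Proof. The substitution $u_0=v_0+v_1+v_2+v_3$ and $u_i=v_0+v_i$ for $i=1,2,3$
has determinant $-2$. It gives
$$g=4(v_1v_2v_3+v_0v_2v_3+v_0v_1v_3+v_0v_1v_2).$$
So $\{g=0\}$ is Cayley's cubic. Its singularities are four nodes, which in the
coordinates $y$ are
$$(1:1:1:1),\qquad (4\tau^2:1:\tau^2:\tau^4),$$
and the two cyclic images of the second point. None of them lies in a
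coordinate plane. The cubic contains nine lines: the six lines joining the
nodes, and three lines in the plane $y_0=0$.

Let $x\in X$, let $y$ be its image on the cubic, and put $I=\{i:y_i=0\}$. Let
$g_I$ be the restriction of $g$ to the subspace $\{y_i=0,\ i\in I\}$. By the
chain rule, $x$ is singular if and only if $g_I$ has a critical point at $y$.
In that case, in an affine chart, the quadratic part of $f$ at $x$ is the
orthogonal sum of
$$\sum_{i\in I}\frac{\partial g}{\partial y_i}(y)\,x_i^2$$
and a form equivalent to the quadratic part of $g_I$ at $y$. There are
$2^{3-|I|}$ points $x$ over $y$. Up to cyclic permutation we have the following
cases.

\begin{itemize}
\item $I=\emptyset$. The four nodes of the cubic give $32$ nodes.

\item $I=\{0\}$. The curve $g_I=4u_1u_2u_3=0$ is a triangle. Its vertices are
$(0:1:\tau^2:\tau^4)$ and its cyclic images. The cubic surface is smooth there,
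so $\partial g/\partial y_0\neq 0$. This gives $12$ nodes.

\item $I=\{1\}$. Here
$$-\tau^{-2}g_I=4y_2y_3(\tau^2y_2-y_3)+\tau y_0(y_2+y_3-y_0)^2.$$
This plane cubic passes through no node of the Cayley cubic and does not
contain the line $y_0=0$. So it contains none of the nine lines. It is
therefore integral, with at most one singular point. It is singular at
$(1:0:\tau^{-2}:\tau^2)$. In the chart $y_0=1$ its Hessian determinant at this
point is
$$(8\tau^4+2\tau)(2\tau-8\tau^{-2})-36\tau^2=-32\tau^2\neq 0.$$
Again the cubic surface is smooth there. With the cyclic images this gives $12$
nodes.

\item $I=\{0,1\}$. The binary form $y_2y_3(\tau^2y_2-y_3)$ has no multiple
root, so there is no singular point.

\item $I=\{1,2\}$. The form $g_I=-\tau^3y_0(y_3-y_0)^2$ has the double root
$(1:0:0:1)$. At this point $\partial g/\partial y_1=-4\tau^4$ and
$\partial g/\partial y_2=4\tau^2$. With the cyclic images this gives $6$ nodes.

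\item $|I|=3$. The point $(1:0:0:0)$ is not on the cubic. The point
$(0:0:0:1)$ is, and there the derivatives of $g$ with respect to
$y_0,y_1,y_2$ are $-\tau^3,-4\tau^4,4\tau^2$. With the cyclic images this gives
$3$ nodes.
\end{itemize}
The total is $32+12+12+6+3=65$. \qed

\vv
Lemma 5 completes the proof of the theorem.

\section{References}

\noindent
[Ba1] Barth, W.: Two projective surfaces with many nodes, admitting the
symmetries of the icosahedron. J. Algebraic Geom. 5, 173--186 (1996)

\noindent
[Ba2] Barth, W.: K3 surfaces with nine cusps. Geom. Dedicata 72, 171--178
(1998)

\noindent
[Be] Beauville, A.: Sur le nombre maximum de points doubles d'une surface dans
$\PP^3$ ($\mu(5)=31$). In: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers
1979, Sijthoff \& Noordhoff, 207--215 (1980)

\noindent
[C] Catanese, F.: Babbage's conjecture, contact of surfaces, symmetric
determinantal varieties and applications. Invent. Math. 63, 433--465 (1981)

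\noindent
[CT] Catanese, F., Tonoli, F.: Even sets of nodes on sextic surfaces. J. Eur.
Math. Soc. 9, 705--737 (2007)

\noindent
[E] Endra\ss, S.: Minimal even sets of nodes. J. Reine Angew. Math. 503,
87--108 (1998)

\noindent
[JR] Jaffe, D.B., Ruberman, D.: A sextic surface cannot have 66 nodes. J.
Algebraic Geom. 6, 151--168 (1997)

\noindent
[L] Labs, O.: A septic with 99 real nodes. Rend. Sem. Mat. Univ. Padova 116,
299--313 (2006)

\noindent
[M] Miyaoka, Y.: The maximal number of quotient singularities on surfaces with
given numerical invariants. Math. Ann. 268, 159--171 (1984)

\noindent
[N] Nikulin, V.V.: On Kummer surfaces. Math. USSR Izv. 9, 261--275 (1975)

\noindent
[PT] Pignatelli, R., Tonoli, F.: On Wahl's proof of $\mu(6)=65$. Asian J. Math.
13, 307--310 (2009); arXiv:0706.4358

\noindent
[T] Togliatti, E.G.: Una notevole superficie di $5^{\circ}$ ordine con soli
punti doppi isolati. Vierteljschr. Naturforsch. Ges. Z\"urich 85, 127--132
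(1940)

\noindent
[V] Varchenko, A.N.: On the semicontinuity of the spectrum and an upper bound
for the number of singular points of a projective hypersurface. Soviet Math.
Dokl. 27, 735--739 (1983)

\noindent
[W] Wahl, J.: Nodes on sextic hypersurfaces in $\PP^3$. J. Differential Geom.
48, 439--444 (1998)

\end{document}
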